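\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\theoremstyle{remark}
\newtheorem{os}[te]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}
\title[A short proof of the governing equation]{A short proof of the governing
equation for Markov processes time-changed by inverses of multivariate
subordinators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random time-change, multivariate subordinators, first passage times,
Mecke formula, fractional operators}

\begin{abstract}
Beghin, Macci and Ricciuti showed that two independent Markov processes, run on
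the inverses of the components of a bivariate subordinator, have a joint density
which solves an equation of generalized fractional type. We give a short proof of
this theorem, valid in every dimension. We add one jump to the subordinator and
move it along the time axis. The vector of passage times then describes a
polygonal path, and the equation is the average of the fundamental theorem of
calculus along this path. Neither Laplace transforms nor the densities of the
passage times are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H=(H_1,\dots,H_d)$ be a multivariate subordinator in the sense of
\cite{BPS}, that is, a L\'evy process in $\R^d$ none of whose coordinates ever
decreases. Suppose that it has no drift, and let $\phi$ be its L\'evy measure.
Each coordinate has an inverse
\begin{align}
L_j(t_j)=\inf\{r>0: H_j(r)>t_j\}. \label{inverse}
\end{align}
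Given Markov processes $X_1,\dots,X_d$ which start at $0$ and are independent of
one another and of $H$, we study the random field
\begin{align}
\bigl(X_1(L_1(t_1)),\dots,X_d(L_d(t_d))\bigr). \label{field}
\end{align}

For $d=1$ this is a standard model of anomalous diffusion, and its link with
equations that are non-local in time has been established in many settings; see
e.g. \cite{BM}, \cite{MS} and, for general semigroups, \cite{Chen}. The case
$d=2$ is due to Beghin, Macci and Ricciuti. Their main result
\cite[Theorem 4.1]{BMR} says that the density $h(x,t)$ of (\ref{field}) satisfies
\begin{align}
\D_t h(x,t)=(\G_1+\dots+\G_d)h(x,t),\qquad x_1\neq0,\dots,x_d\neq 0,
\label{main}
\end{align}
where $\G_j$ is the dual of the generator of $X_j$ and
\begin{align}
\D_t u(t)=\int_{\R_+^d}\bigl(u(t)-u(t-y)\bigr)\,\phi(dy). \label{operator}
\end{align}
Iafrate and Ricciuti \cite{IR} later obtained equations of this type with any
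number of time variables, when the outer process is a multiparameter L\'evy
process.

The proof in \cite{BMR} goes through the law of $(L_1(t_1),L_2(t_2))$. After three
preparatory propositions on $H$, that law is split into a part above the diagonal,
a part below it and a singular part on it. The Laplace transform of each part is
computed, a boundary value problem is derived for each, and the pieces are
reassembled by integration by parts.

Here all these steps are replaced by one observation. If an extra jump of size $y$
is given to $H$ at time $s$, the $j$-th passage time becomes the point of the
interval $[L_j(t_j-y_j),L_j(t_j)]$ nearest to $s$. Thus, as $s$ grows, the vector
of passage times travels from $L(t-y)$ to $L(t)$, which are exactly the two points
compared by (\ref{operator}). Integrating the gradient of a function $f$ along
this path and averaging, we obtain the chain rule
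\begin{align}
\D_t\,\E f(L(t))=\sum_{j=1}^d\E\,\partial_jf(L(t)). \label{chain}
\end{align}
Equation (\ref{main}) is the case in which $f(s_1,\dots,s_d)$ is the density of
$(X_1(s_1),\dots,X_d(s_d))$ at $x$.

The tools are classical. The averaging is done by Mecke's formula \cite{Mecke}.
Summing over all jumps in order to select the one that crosses a level is the
usual way to find the law of the overshoot \cite[Chapter III]{Bertoin}, and a
formula of that kind is stated for the diagonal part in the proof of
\cite[Proposition 3.1]{BMR}. Adding a point to a Poisson process, and
differentiating with respect to the position of a point, are familiar operations
in Poisson calculus (see \cite{Last}, \cite{CP}, \cite{BD}). Our contribution is
the path described above and the resulting proof of (\ref{chain}), which we have
not seen elsewhere.

Section 2 recalls two elementary facts about the jumps of $H$, together with their
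proofs. Section 3 proves (\ref{chain}). In Section 4 we deduce (\ref{main}), for
every $d$ and every $t\in(0,\infty)^d$, and we apply it to Markov chains and to
Brownian motion. No result of \cite{BMR} is used.

\vspace{0.1cm}

\textit{Notation:} We write $\R_+^d=[0,\infty)^d$, $t=(t_1,\dots,t_d)$ and
$L(t)=(L_1(t_1),\dots,L_d(t_d))$. The derivative in the $j$-th variable is
$\partial_j$, and a dot denotes the derivative along a path.

\section{Multivariate subordinators}

\subsection{Preliminaries}

Having no drift, $H$ is the sum of its jumps:
\begin{align}
H(r)=\sum_{(s,y)\in N,\ s\le r}y, \label{sum}
\end{align}
where $N$ is a Poisson point process on $(0,\infty)\times\R_+^d$ with intensity
$ds\,\phi(dy)$. Almost surely, distinct points of $N$ have distinct times.

We assume that $H_j(r)$ has a density for each $j$ and each $r>0$; this is part of
the standing assumptions of \cite{BMR}, where a joint density is also required.
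Then, almost surely, $H_j$ is positive on $(0,\infty)$, tends to $0$ at $0$ and
tends to infinity at infinity. We use (\ref{inverse}) for all real $t_j$, so that
\begin{align}
L_j(t_j)=0\quad\text{if }t_j\le0,\qquad 0<L_j(t_j)<\infty\quad\text{if }t_j>0.
\label{sign}
\end{align}

Mecke's formula (\cite{Mecke}, \cite[Theorem 4.1]{LP}) states that, for every
measurable $\Psi\ge0$,
\begin{align}
\E\sum_{(s,y)\in N}\Psi(s,y,N)
=\int_{\R_+^d}\phi(dy)\;\E\int_0^\infty\Psi\bigl(s,y,N\cup\{(s,y)\}\bigr)\,ds.
\label{mecke}
\end{align}
We recall why. By additivity one may suppose that $\Psi$ vanishes unless $(s,y)$
lies in a set $B$ of finite intensity $m>0$. The points of $N$ in $B$ are a
Poisson$(m)$ number of i.i.d. points with law $m^{-1}ds\,\phi(dy)$, independent of
$N\setminus B$. When there are $n$ of them, the $n$ terms on the left have the
same mean, and (\ref{mecke}) reduces to the identity
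$n\cdot e^{-m}m^n/n!=m\cdot e^{-m}m^{n-1}/(n-1)!$.

\subsection{An auxiliary result}

The second fact is that a fixed level is crossed by a jump. This is well known,
and the density assumption makes it easy.

\begin{prop}\label{crossing}
Fix $j$ and $t_j>0$. Almost surely there is a time $s$ with
$H_j(s-)<t_j<H_j(s)$. In particular, $L_j(t_j)$ is almost surely the time of
exactly one point of $N$.
\end{prop}

\begin{proof}
Let $\varepsilon>0$ and $K(r)=H_j(\varepsilon+r)-H_j(\varepsilon)$. By
(\ref{sum}), the intervals $(K(r-),K(r))$ with $0<r\le n$ are disjoint subsets of
$[0,K(n)]$ of total length $K(n)$. Hence the open jump intervals of $K$ cover
Lebesgue-almost all of $[0,\infty)$. The variable $t_j-H_j(\varepsilon)$ has a
density and is independent of $K$, so almost surely it is negative or lies in one
of these intervals. The claim therefore fails with probability at most
$P(H_j(\varepsilon)>t_j)$, which tends to $0$ with $\varepsilon$.
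\end{proof}

\section{Inverses of multivariate subordinators}

In this section $t\in(0,\infty)^d$ is fixed. For $y\in\R_+^d$ we define a random
polygonal path $\gamma^y=(\gamma_1^y,\dots,\gamma_d^y)$ by
\begin{align}
\gamma_j^y(s)=\min\bigl\{L_j(t_j),\,\max\{s,L_j(t_j-y_j)\}\bigr\},\qquad s\ge0.
\label{path}
\end{align}
Its $j$-th coordinate equals $s$ on $[L_j(t_j-y_j),L_j(t_j)]$ and is constant on
either side of this interval. Consequently $\gamma^y(s)\in(0,\infty)^d$ for $s>0$,
and
\begin{align}
\gamma^y(0)=L(t-y),\qquad \gamma^y(s)=L(t)\ \text{ for large }s,\qquad
\dot\gamma^y_j(s)=\one_{\{\gamma_j^y(s)=s\}}, \label{velocity}
\end{align}
the last equality holding for all but at most two values of $s$.

\subsection{A distributional identity}

\begin{prop}\label{identity}
For each $j$ and each Borel function $F\ge0$ on $(0,\infty)^d$,
\begin{align}
\E F(L(t))=\int_{\R_+^d}\phi(dy)\;
\E\int_0^\infty F(\gamma^y(s))\,\dot\gamma_j^y(s)\,ds. \label{key}
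\end{align}
\end{prop}

\begin{proof}
By Proposition \ref{crossing}, almost surely
\begin{align*}
F(L(t))=\sum_{(s,y)\in N}F(L(t))\,\one_{\{L_j(t_j)=s\}}.
\end{align*}
We take expectations and apply (\ref{mecke}). After the point $(s,y)$ is added to
$N$, the $k$-th coordinate of the subordinator exceeds $t_k$ at time $r$ if and
only if
\begin{align*}
H_k(r)>t_k\qquad\text{or}\qquad \bigl(r\ge s\ \text{ and }\ H_k(r)>t_k-y_k\bigr).
\end{align*}
The infimum of such $r$ is $\gamma_k^y(s)$. Thus the added point changes $L(t)$
into $\gamma^y(s)$, and by (\ref{velocity}) it changes the indicator into
$\dot\gamma_j^y(s)$ for almost every $s$.
\end{proof}

\subsection{Governing equation}

Adding up the $d$ identities (\ref{key}), with $F=\partial_jf$ in the $j$-th one,
produces a total derivative.

\begin{te}\label{chainrule}
Let $f:\R_+^d\to\R$ be continuous, and differentiable on $(0,\infty)^d$. Suppose
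that $f(L(t))$ and $\partial_1f(L(t)),\dots,\partial_df(L(t))$ are integrable.
Then
\begin{align*}
\D_t\,\E f(L(t))=\sum_{j=1}^d\E\,\partial_jf(L(t)),
\end{align*}
and the integral defining the left-hand side converges absolutely.
\end{te}

\begin{proof}
By (\ref{key}) with $F=|\partial_jf|$, the function
$\partial_jf(\gamma^y(s))\dot\gamma_j^y(s)$ is integrable with respect to
$\phi(dy)\,dP\,ds$. So (\ref{key}) also holds for $F=\partial_jf$, all the
integrals below converge absolutely, and
\begin{align*}
\sum_{j=1}^d\E\,\partial_jf(L(t))
&=\int_{\R_+^d}\phi(dy)\;\E\int_0^\infty\frac{d}{ds}f(\gamma^y(s))\,ds\\
&=\int_{\R_+^d}\E\bigl[f(L(t))-f(L(t-y))\bigr]\,\phi(dy).
\end{align*}
The last step is the fundamental theorem of calculus. It applies because
$f\circ\gamma^y$ is continuous, is differentiable outside a finite set, and has an
integrable derivative $\phi\otimes P$-almost everywhere.
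\end{proof}

\begin{os}
For $d=2$, the path $\gamma^y$ moves horizontally above the diagonal, moves
vertically below it, and runs along it when both coordinates move. These are the
three parts of the law of $L(t)$ for which \cite[Theorem 3.6]{BMR} gives separate
boundary value problems. The proof above has no need to tell them apart.
\end{os}

\section{Time-change of multivariate Markov processes}

Let $X_1,\dots,X_d$ be real Markov processes starting at $0$, independent of one
another and of $H$. For $s>0$, let $p_j(\cdot,s)$ be the density of $X_j(s)$ with
respect to Lebesgue measure, or to counting measure if the state space is
discrete. We write $\langle q,g\rangle$ for the integral of $qg$. Let $A_j$ be the
generator of $X_j$, acting in a space of bounded functions, and let $\G_j$ be its
dual, so that $\langle\G_jq,g\rangle=\langle q,A_jg\rangle$ for $g\in\Dom(A_j)$.
As in \cite{BMR}, we assume the forward equations
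\begin{align}
\frac{\partial}{\partial s}p_j(x_j,s)=\G_jp_j(x_j,s),\qquad
p_j(\cdot,0+)=\delta_0. \label{forward}
\end{align}
By the definition of $\G_j$, they say that, for $g\in\Dom(A_j)$, the function
$s\mapsto\E g(X_j(s))$ is continuous on $[0,\infty)$ and has derivative
$\E A_jg(X_j(s))$ for $s>0$.

Put $p(x,s)=\prod_jp_j(x_j,s_j)$ for $s\in(0,\infty)^d$. Conditioning on $H$ shows
that (\ref{field}) has density
\begin{align}
h(x,t)=\E\,p(x,L(t)),\qquad t\in(0,\infty)^d. \label{density}
\end{align}
When applying $\D_t$ we set $h(x,t)=0$ for $t\notin(0,\infty)^d$. This is the
convention under which the Laplace symbol of $\D_t$ is the Laplace exponent of
$H$, as it is in \cite{BMR}. On functions of $x$, the operators $A_j$ and $\G_j$
act in the variable $x_j$.

No function space is specified for (\ref{main}) in \cite{BMR}, so we prove it both
by duality and pointwise. The first form needs no further assumption. The second
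holds at any point $x$, with non-zero coordinates, at which the data can be read
pointwise in the following sense.
\begin{itemize}
\item[(a)] Each $p_j(x_j,\cdot)$ is differentiable, satisfies the equation in
(\ref{forward}), and tends to $0$ at time $0$.
\item[(b)] The value $h(x,t)$ is finite, and each $\G_j$ can be taken inside the
expectation (\ref{density}): $\G_jh(x,t)=\E\,\G_jp(x,L(t))$, with absolute
convergence.
\end{itemize}
The pointwise computation in \cite{BMR} uses the same two properties: (a) when the
boundary terms are discarded away from the axes, and (b) when $\G_1$ and $\G_2$
are moved outside the integrals.

\begin{te}\label{maintheorem}
Let (\ref{forward}) hold. Then, for every $t\in(0,\infty)^d$,
\begin{align*}
\D_th(x,t)=(\G_1+\dots+\G_d)h(x,t),\qquad x_1\ne0,\dots,x_d\ne0,
\end{align*}
in both of the following senses.
\begin{itemize}
\item[(i)] If $g(x)=\prod_jg_j(x_j)$, with $g_j\in\Dom(A_j)$ and $g_j(0)=0$ for
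all $j$, then
\begin{align*}
\D_t\langle h(\cdot,t),g\rangle=\langle h(\cdot,t),(A_1+\dots+A_d)g\rangle.
\end{align*}
\item[(ii)] The equation holds at every point $x$ satisfying {\rm(a)} and
{\rm(b)}.
\end{itemize}
\end{te}

\begin{proof}
We apply Theorem \ref{chainrule} to $f(s)=\prod_jf_j(s_j)$, where
\begin{align*}
f_j(s_j)=\E g_j(X_j(s_j))\quad\text{in case (i)},\qquad
f_j(s_j)=p_j(x_j,s_j)\quad\text{in case (ii)},
\end{align*}
and $f_j(0)=0$. Each $f_j$ is continuous on $[0,\infty)$ and differentiable on
$(0,\infty)$. The integrability conditions hold in case (i) because $f_j$ and
$f_j'$ are bounded, and in case (ii) by (b).

By (\ref{density}), $\E f(L(\cdot))$ equals $\langle h,g\rangle$ in case (i) and
$h(x,\cdot)$ in case (ii). This remains true outside $(0,\infty)^d$, where it
vanishes by (\ref{sign}) and $f_j(0)=0$. By (\ref{forward}),
$\E\,\partial_jf(L(t))$ equals $\langle h(\cdot,t),A_jg\rangle$ in case (i) and
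$\E\,\G_jp(x,L(t))=\G_jh(x,t)$ in case (ii). So the conclusion of Theorem
\ref{chainrule} is the required equation.
\end{proof}

The case $d=2$ is \cite[Theorem 4.1]{BMR}.

\begin{os}
The condition $g_j(0)=0$ served only to make $u(t)=\E f(L(t))$ vanish outside
$(0,\infty)^d$. Without it, the same proof gives
\begin{align*}
\D_t\langle h(\cdot,t),g\rangle=\langle h(\cdot,t),(A_1+\dots+A_d)g\rangle
+\int_{\{y:\ y_j\ge t_j\text{ for some }j\}}u(t-y)\,\phi(dy).
\end{align*}
The last term is a source carried by the coordinate hyperplanes. For $d=1$ it is
the familiar $g(0)\,\phi([t,\infty))$.
\end{os}

\begin{os}
The densities of the $H_j(r)$ entered only through (\ref{sign}) and Proposition
\ref{crossing}. Both hold as soon as each $H_j$ is driftless with infinite L\'evy
measure, the latter by Kesten's theorem that such a subordinator hits a given
positive level with probability zero (see \cite[Chapter III]{Bertoin} and
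\cite{Andrew}). If one quotes that theorem, the density assumption on $H$ can be
replaced by infinite activity.
\end{os}

\subsection{Continuous-time Markov chains}

Let $X_j$ be a chain which jumps at rate $\xi_j$ according to a transition matrix
$Q_j$. Its generator $A_j=\xi_j(Q_j-I)$ is defined on all bounded functions, so we
may take $g_j=\one_{\{x_j\}}$ in Theorem \ref{maintheorem}(i). For
$x_1,\dots,x_d\neq0$ we get
\begin{align*}
\D_th(x,t)=\sum_{j=1}^d\xi_j\Bigl(\sum_kQ_j(k,x_j)\,
h\bigl((x_1,\dots,x_{j-1},k,x_{j+1},\dots,x_d),t\bigr)-h(x,t)\Bigr).
\end{align*}
For $d=2$ this is the equation of \cite[Section 4.1]{BMR}. Poisson processes $X_j$
and a stable $H$ give the bivariate fractional Poisson process considered there.

\subsection{Anomalous diffusion in anisotropic media}

Let the $X_j$ be standard Brownian motions, so that
$p_j(x_j,s)=(2\pi s)^{-1/2}e^{-x_j^2/(2s)}$ and
$\G_j=\frac12\partial^2/\partial x_j^2$. Property (a) holds whenever $x_j\ne0$.
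For each $\varepsilon>0$, the function $p_j$ and its first two derivatives in
$x_j$ are bounded on $\{|x_j|\ge\varepsilon,\ s>0\}$, so (b) follows by dominated
convergence. By Theorem \ref{maintheorem}(ii), the density of the anisotropic
subdiffusion of \cite[Section 5]{BMR}, and of its analogue in any dimension,
satisfies
\begin{align*}
\D_th(x,t)=\frac12\Delta h(x,t)
\end{align*}
in the classical sense, for every $t\in(0,\infty)^d$ and every $x$ outside the
coordinate hyperplanes.

\end{document}
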